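\documentclass[12pt,reqno]{article}

\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem*{thmA}{Theorem 1.2}
\newtheorem*{thmB}{Theorem 1.3}
\newtheorem*{thmC}{Theorem 1.4}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\Res}{Res}
\numberwithin{equation}{section}

\title{Total positivity of Friedman's urn and counterexamples to Goldman's conjectures on the laws of signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The probabilities in Friedman's urn model, regarded as polynomials in the initial proportion of white balls, form a two-parameter family of bases. It contains the Bernstein bases, the P\'olya--Stancu bases and the polynomial pieces of uniform B-splines.
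Goldman conjectured in 1988 that all these bases obey Descartes' law of signs and, more weakly, that they are variation diminishing.
We disprove both conjectures.
In every degree $N\ge5$, they fail for all sufficiently small positive cross reinforcements, whatever the positive value of the self reinforcement.
In degree four, they fail in a sector of parameters with vertex at the Bernstein basis, and the obstruction is the sign of the Bernoulli number $B_4$.
Degree four is the least possible, since we prove Descartes' law for all parameters when $N\le3$.
We also show, by a planar network argument, that all the bases are totally positive of order two.
\end{abstract}

\section{Introduction}
\hspace*{\parindent}
A real matrix is {\it totally positive of order $r$} if none of its minors of order at most $r$ is negative, and {\it totally positive} if this holds for every $r$ \cite{Kar68}.
The same terms apply to a sequence of functions $(f_0,\dots,f_N)$ on an interval when they apply to every matrix $[f_k(t_i)]$ with $t_0<t_1<\cdots$.
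A linear combination of a totally positive sequence changes sign no more often than its coefficients do.
This variation diminishing property is the reason why B\'ezier and B-spline curves follow the shapes of their control polygons \cite{CP93,Kar68}.

Goldman \cite{Gol85,Gol88} showed that the Bernstein polynomials and the uniform B-splines both arise from the urn model of Friedman \cite{Fri49}; see also \cite{Bar87,BGD91} and \cite[\S4.7]{Pem07}.
Fix $a,b\ge0$.
An urn initially holds a mass $t$ of white balls and a mass $1-t$ of black balls.
At each step a color is drawn with probability proportional to its mass.
Then a mass $a$ of that color and a mass $b$ of the other color are added.
(Goldman writes $a_1,a_2$ for $a,b$.)
After $n$ draws of which $k$ were white, the white and black masses are
\begin{equation}\label{eq-weights}
\omega_{n,k}=t+ka+(n-k)b,\qquad \beta_{n,k}=1-t+(n-k)a+kb.
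\end{equation}
Hence the probability of exactly $k$ white draws among the first $N$ is
$$
D_{N,k}(t)=\frac{F_{N,k}(t)}{\prod_{n=0}^{N-1}(1+na+nb)},
$$
where $F_{0,0}=1$, $F_{n,k}=0$ unless $0\le k\le n$, and
\begin{equation}\label{eq-rec}
F_{n+1,k}=\omega_{n,k-1}F_{n,k-1}+\beta_{n,k}F_{n,k}.
\end{equation}
Three special cases are classical:
\begin{itemize}
\item for $a=b=0$, the $D_{N,k}$ are the Bernstein polynomials;
\item for $b=0$, they are the P\'olya polynomials used by Stancu \cite{Sta68};
\item for $a=0<b$, they are the restrictions to $[0,1]$ of the B-splines with knots $\dots,-2b,-b,0,1,1+b,1+2b,\dots$.
\end{itemize}

For a nonzero real vector $c=(c_0,\dots,c_N)$, let $S(c)$ be its number of sign changes, zeros being discarded, and put $f_c=\sum_k c_kD_{N,k}$.
The urn obeys the {\it strong (or Descartes') law of signs} in degree $N$ if every $f_c$ has at most $S(c)$ zeros in $(0,1)$, counted with multiplicity.
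It obeys the {\it weak law of signs} if every $f_c$ changes sign at most $S(c)$ times in $(0,1)$.
The strong law implies the weak one, and it holds in the three cases above \cite{Gol85,Gol88,Kar68}.
In our notation, Goldman's two conjectures read as follows.

\begin{conj}[Goldman \cite{Gol88}]\label{conj}
For all $a,b>0$ and every $N$, Friedman's urn obeys the weak law of signs and the strong law of signs in degree $N$.
\end{conj}

We know of no earlier resolution of either statement.
Our main result is that both are false, and that counterexamples lie arbitrarily close to every P\'olya urn.

\begin{thm}\label{thm-main}
Let $a>0$. Suppose that $N\ge5$, or that $N=4$ and $a<(5+3\sqrt5)/10$.
Then for every sufficiently small $b>0$, some linear combination of $D_{N,1},D_{N,2},D_{N,3},D_{N,4}$ changes sign at least four times in $(0,1)$.
In particular, both laws of signs fail in degree $N$, and $(D_{N,0},\dots,D_{N,N})$ is not totally positive of order four.
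\end{thm}

The next theorem gives two parts of Conjecture \ref{conj} that do hold. It shows that the degree in Theorem \ref{thm-main} cannot be lowered.

\begin{thm}\label{thm-pos}
Let $a,b\ge0$.
\begin{enumerate}[\rm(1)]
\item For every $N$, the sequence $(D_{N,0},\dots,D_{N,N})$ is totally positive of order two on $(0,1)$. If $S(c)\le1$, then $f_c$ has at most $S(c)$ zeros in $(0,1)$, counted with multiplicity.
\item The strong law of signs holds in every degree $N\le3$.
\end{enumerate}
\end{thm}

Near the Bernstein basis, the counterexamples fill an explicit sector.

\begin{thm}\label{thm-sector}
Let $0<\rho<(\sqrt{103}-7)/54=0.0583\ldots$ and $b=\rho a$.
Then both laws of signs fail in degree four for every sufficiently small $a>0$.
\end{thm}

The source of the counterexamples is a degeneracy at $b=0$, where all the $D_{N,k}$ with $k\ge1$ vanish at $t=0$.
When $b$ becomes positive, their values at $t=0$ form a new row of the collocation matrix, and this row has the wrong sign at order four.

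In Section 2, we represent the urn by a planar network and show that its probabilities form a basis.
Section 3 contains the proofs of Theorems \ref{thm-main} and \ref{thm-pos}.
In Section 4, we study the limit of small reinforcements and prove Theorem \ref{thm-sector}.
Section 5 gives a numerical counterexample, with $a=1/2$ and $b=1/100$, and the consequences for curves and approximation operators.

\section{A planar network for the urn}
\hspace*{\parindent}
Take the vertices $(n,k)$ with $0\le k\le n$.
Join $(n,k)$ to $(n+1,k+1)$ by a {\it white edge} of weight $\omega_{n,k}$, and to $(n+1,k)$ by a {\it black edge} of weight $\beta_{n,k}$.
We call $n$ the {\it time}, $k$ the {\it height} and $n-k$ the {\it depth} of the vertex.
The weight $w(P)$ of a path $P$ is the product of its edge weights.
By \eqref{eq-rec},
\begin{equation}\label{eq-paths}
F_{N,k}(t)=\sum_{P:\,(0,0)\to(N,k)}w(P).
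\end{equation}
All edge weights are positive for $0<t<1$.
Interchanging the two colors gives
\begin{equation}\label{eq-sym}
F_{N,k}(1-t)=F_{N,N-k}(t).
\end{equation}
The denominator of $D_{N,k}$ is positive and independent of $k$ and $t$, so we may work with $F_{N,k}$ throughout.

The following lemma is a form of the moment computations in \cite{Fri49,Gol88}.
We prove it with the usual differential operator of an urn (see \cite{FDP06}), because we need the explicit recurrence.
Put $T=2t-1$ and define $M_{n,j}$ by
\begin{equation}\label{eq-M}
\sum_{j=0}^nM_{n,j}z^j=\sum_{k=0}^nF_{n,k}(t)(1+z)^k(1-z)^{n-k}.
\end{equation}

\begin{lem}\label{lem-basis}
We have $M_{0,0}=1$ and
\begin{align}
M_{n+1,j}={}&\bigl(1+n(a+b)+j(a-b)\bigr)M_{n,j}+TM_{n,j-1}\nonumber\\
&+(n-j+2)(a-b)M_{n,j-2},\label{eq-Mrec}
\end{align}
where $M_{n,j}=0$ unless $0\le j\le n$.
The polynomials $F_{N,0},\dots,F_{N,N}$ form a basis of the polynomials of degree at most $N$.
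\end{lem}

\begin{proof}
Let $G_n=\sum_kF_{n,k}u^kv^{n-k}$, $p=u+v$ and $q=u-v$.
Then $2^nG_n=\sum_jM_{n,j}p^{n-j}q^j$.
By \eqref{eq-weights},
$$
2(u\,\omega_{n,k}+v\,\beta_{n,k})=p\bigl(1+n(a+b)\bigr)+q\bigl(T+(a-b)(2k-n)\bigr).
$$
Multiplication of $u^kv^{n-k}$ by $2k-n$ is the action of $u\partial_u-v\partial_v=q\partial_p+p\partial_q$.
Thus \eqref{eq-rec} becomes
$$
2G_{n+1}=\Bigl(p\bigl(1+n(a+b)\bigr)+qT+(a-b)\,q\,(q\partial_p+p\partial_q)\Bigr)G_n,
$$
which is \eqref{eq-Mrec}.

Since $1+n(a+b)+j(a-b)\ge1$ for $0\le j\le n$, induction shows that $M_{n,j}$ has degree exactly $j$ in $T$, with positive leading coefficient.
By \eqref{eq-M}, each $M_{N,j}$ is a linear combination of the $F_{N,k}$.
The $F_{N,k}$ have degree at most $N$, so the last assertion follows.
\end{proof}

For the next result we exchange the initial segments of two paths, as in the method of Karlin and McGregor \cite{KM59} (see also \cite{Bre95}).

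\begin{prop}\label{prop-TP2}
For $0\le k<l\le N$, the derivative of $F_{N,l}/F_{N,k}$ is positive on $(0,1)$.
\end{prop}

\begin{proof}
Fix $t\in(0,1)$. For a path $P$, let
$$
\Phi(P)=\frac{d}{dt}\log w(P)=\sum_{e\in P\text{ white}}\frac1{w(e)}-\sum_{e\in P\text{ black}}\frac1{w(e)}.
$$
By \eqref{eq-paths},
$$
F_{N,k}F_{N,l}'-F_{N,k}'F_{N,l}=\sum_{(P,Q)}w(P)w(Q)\bigl(\Phi(Q)-\Phi(P)\bigr),
$$
where $P$ runs from $(0,0)$ to $(N,k)$ and $Q$ runs from $(0,0)$ to $(N,l)$.
Cut $P$ and $Q$ at their last common vertex into heads $P_0,Q_0$ and tails $P_1,Q_1$.
Exchanging the heads is an involution on the set of pairs.
It preserves the tails and $w(P)w(Q)$, and it changes the sign of $\Phi(Q_0)-\Phi(P_0)$.
So the heads contribute zero to the sum, and it suffices to show that $\Phi(Q_1)>\Phi(P_1)$.

The tails start at the same vertex, and afterwards $Q_1$ stays above $P_1$.
If $P_1$ has a white edge leaving height $i$, then so does $Q_1$, at the same or an earlier time.
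Such an edge at time $n$ has weight $t+ia+(n-i)b$, which is nondecreasing in $n$.
Moreover, $Q_1$ has $l-k$ further white edges.
Hence the sum over white edges is strictly larger for $Q_1$ than for $P_1$.

Likewise, if $Q_1$ has a black edge leaving depth $j$, then so does $P_1$, at the same or an earlier time.
Such an edge has weight $1-t+ja+(n-j)b$, which is also nondecreasing in $n$.
Hence the sum over black edges is larger for $P_1$ than for $Q_1$.
Therefore $\Phi(Q_1)>\Phi(P_1)$.
\end{proof}

\section{Proofs of the main results}
\hspace*{\parindent}
We treat the counterexamples first and the positive results second, repeating each statement before its proof.
Write $(x)_k=x(x+1)\cdots(x+k-1)$.
To display the dependence on $b$, we write $F_{N,k}(t;b)$, with $a>0$ fixed.
Put $m=1/a$.

\begin{lem}\label{lem-first}
For $1\le k\le N$, we have
\begin{align}
F_{N,k}(as;0)&=a^N\binom Nk(s)_k\,(m-s)_{N-k},\label{eq-polya}\\
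\frac{\partial F_{N,k}}{\partial b}(0;0)&=a^{N-1}\binom Nk\frac{N-k}{k+1}\,(k-1)!\,(m)_{N-k}.\label{eq-first}
\end{align}
\end{lem}

\begin{proof}
If $b=0$ and $t=as$, then every path to $(N,k)$ has weight $a^N(s)_k(m-s)_{N-k}$.
This gives \eqref{eq-polya}.

Now let $t=0$, and consider a path whose first white edge leaves the vertex $(n,0)$.
That edge has weight $nb$.
At $b=0$, the other $N-1$ weights have product $a^{N-1}(k-1)!\,(m)_{N-k}$.
There are $\binom{N-1-n}{k-1}$ such paths, and
$$
\sum_{n=0}^{N-1}n\binom{N-1-n}{k-1}=\binom N{k+1}=\binom Nk\frac{N-k}{k+1}.
$$
This gives \eqref{eq-first}.
\end{proof}

\begin{lem}\label{lem-cubic}
Let $y>0$, and let $\pi_l(s)=(1+s)_l\,(y-s)_{3-l}$ for $0\le l\le3$.
Then $\pi_0,\dots,\pi_3$ form a basis of the polynomials of degree at most three, and
\begin{equation}\label{eq-cubic}
(y+1)_3\,s^3=\sum_{l=0}^3\gamma_l\pi_l(s),
\end{equation}
where
$$
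(\gamma_0,\gamma_1,\gamma_2,\gamma_3)=\bigl(-1,\ 7y+4,\ -(6y^2+4y+1),\ y^3\bigr).
$$
Moreover,
\begin{equation}\label{eq-key}
\sum_{l=0}^3\frac{\gamma_l\pi_l(0)}{l+2}=\frac{y\,(y^2+5y-5)}{30}.
\end{equation}
\end{lem}

\begin{proof}
The polynomial $\pi_l$ vanishes at $-1,\dots,-l$ but not at $-l-1$, so the four polynomials are independent.
The numbers $\gamma_l\pi_l(0)$, for $l=0,1,2,3$, are $y$ times
$$
-(y^2+3y+2),\qquad 7y^2+11y+4,\qquad -(12y^2+8y+2),\qquad 6y^2.
$$
Their sum is zero, so \eqref{eq-cubic} holds at $s=0$.
It holds at $s=-1$, where only $\pi_0$ is nonzero, and at $s=y$, where only $\pi_3$ is nonzero.
The coefficients of $s^3$ also agree, since
$$
1+(7y+4)+(6y^2+4y+1)+y^3=(y+1)_3.
$$
This proves \eqref{eq-cubic}.
Dividing the four quadratics above by $2,3,4,5$ and adding them gives $y^2/30+y/6-1/6$, which proves \eqref{eq-key}.
\end{proof}

\begin{thmA}
Let $a>0$. Suppose that $N\ge5$, or that $N=4$ and $a<(5+3\sqrt5)/10$.
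Then for every sufficiently small $b>0$, some linear combination of $D_{N,1},D_{N,2},D_{N,3},D_{N,4}$ changes sign at least four times in $(0,1)$.
In particular, both laws of signs fail in degree $N$, and $(D_{N,0},\dots,D_{N,N})$ is not totally positive of order four.
\end{thmA}

\begin{proof}
Put $y=m+N-4$.
The hypothesis implies $y>(3\sqrt5-5)/2$, so $y^2+5y-5>0$.
For $1\le k\le4$, we have
\begin{equation}\label{eq-factor}
(s)_k\,(m-s)_{N-k}=s\,(m-s)_{N-4}\,\pi_{k-1}(s).
\end{equation}
For real $\eta$, define $\gamma_l(\eta)$ by
$$
(y+1)_3\,(s-\eta)(s-2\eta)(s-3\eta)=\sum_{l=0}^3\gamma_l(\eta)\pi_l(s).
$$
By Lemma \ref{lem-cubic}, $\gamma_l(\eta)$ is a polynomial in $\eta$ with $\gamma_l(0)=\gamma_l$.
Let
$$
H_\eta(t;b)=\sum_{k=1}^4\gamma_{k-1}(\eta)\binom Nk^{-1}F_{N,k}(t;b).
$$
By \eqref{eq-polya} and \eqref{eq-factor},
\begin{equation}\label{eq-H}
H_\eta(as;0)=a^N(y+1)_3\,(m-s)_{N-4}\;s\,(s-\eta)(s-2\eta)(s-3\eta).
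\end{equation}

Next we differentiate with respect to $b$ at $t=0$.
We have
$$
(k-1)!\,(m)_{N-k}=(m)_{N-4}\,\pi_{k-1}(0),\qquad \frac{N-k}{k+1}=\frac{N+1}{k+1}-1,
$$
and $\sum_l\gamma_l\pi_l(0)=0$.
So \eqref{eq-first} and \eqref{eq-key} give
$$
\frac{\partial H_0}{\partial b}(0;0)=a^{N-1}(m)_{N-4}\,(N+1)\,\frac{y\,(y^2+5y-5)}{30}>0.
$$
By continuity, we can fix $\eta\in(0,m/4)$ such that $\frac{\partial H_\eta}{\partial b}(0;0)>0$.

Let $t_i=a\eta(i-\frac12)\in(0,1)$ for $i=1,2,3,4$.
By \eqref{eq-H}, the signs of $H_\eta(t;0)$ at $t_1,t_2,t_3,t_4$ are $-,+,-,+$, and $H_\eta(0;0)=0$.
For every sufficiently small $b>0$, these four signs persist and $H_\eta(0;b)>0$.
Then $H_\eta(t_0;b)>0$ for some $t_0\in(0,t_1)$.
Thus $H_\eta(t;b)$ has the signs $+,-,+,-,+$ at the five points $t_0<\cdots<t_4$ of $(0,1)$.

At most four of its coefficients are nonzero, so they have at most three sign changes.
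Hence both laws fail.
Finally, multiplication by a totally positive matrix does not increase the number of sign changes of a vector \cite[Chapter 5]{Kar68}.
So the $5\times4$ matrix $[D_{N,k}(t_i)]_{0\le i\le4,\,1\le k\le4}$ has a negative minor, necessarily of order at most four.
\end{proof}

For the positive result in degree three, we need the signs of the coefficients of a cubic with all its zeros in $(0,1)$.

\begin{lem}\label{lem-three}
Let $a,b\ge0$ and $T_1,T_2,T_3\in(-1,1)$. With $T=2t-1$, write
$$
(T-T_1)(T-T_2)(T-T_3)=\sum_{k=0}^3c_kF_{3,k}(t).
$$
Then $c_1,c_3>0$ and $c_0,c_2<0$.
\end{lem}

\begin{proof}
Put $\sigma=a+b$ and
\begin{align*}
g_0&=(1+\sigma)(1+2\sigma),& g_1&=3+9a+3b+6a^2+2ab,\\
g_2&=3+6a,& \lambda&=4b(3+4a+2b).
\end{align*}
Then
\begin{equation}\label{eq-g}
g_1=g_2(1+\sigma)-4ab\le g_2(1+\sigma)\le3g_0.
\end{equation}
Three steps of \eqref{eq-Mrec} give
\begin{align*}
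M_{3,0}&=g_0,& M_{3,2}&=g_2T^2+(a-b)(3+6a+2b),\\
M_{3,1}&=g_1T,& M_{3,3}&=T^3+(a-b)(3+2a)T.
\end{align*}
Let $e_1,e_2,e_3$ be the elementary symmetric functions of $T_1,T_2,T_3$.
The cubic equals $\sum_j\mu_jM_{3,j}$, where
\begin{align*}
\mu_3&=1,& \mu_1&=\frac{e_2-(a-b)(3+2a)}{g_1},\\
\mu_2&=-\frac{e_1}{g_2},& \mu_0&=\frac{(a-b)(3+6a+2b)e_1-g_2e_3}{g_0g_2}.
\end{align*}
By \eqref{eq-M}, $c_3=\mu_0+3\mu_1+3\mu_2+\mu_3$ and $c_1=\mu_0-\mu_1-\mu_2+\mu_3$.
Simplifying, we obtain
\begin{align*}
c_3&=\frac{3+3e_2+4b(3+2a)}{g_1}-\frac{(g_2+\lambda)e_1+g_2e_3}{g_0g_2},\\
c_1&=\frac{3+12a+8a^2-e_2}{g_1}+\frac{(1+4a)e_1-3e_3}{3g_0}.
\end{align*}
Both are affine in each $T_i$.
So it suffices to show that each is nonnegative at all vertices of the cube $[-1,1]^3$ and positive at one of them.
At the vertices, $(e_1,e_2,e_3)$ is $(\pm3,3,\pm1)$ or $(\pm1,-1,\mp1)$.

The corresponding values of $c_1$ are
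$$
4a\Bigl(\frac{3+2a}{g_1}\pm\frac1{g_0}\Bigr)
\quad\text{and}\quad
4(1+a)\Bigl(\frac{1+2a}{g_1}\pm\frac1{3g_0}\Bigr).
$$
They are nonnegative because $g_1\le3g_0$, and the second is positive for the upper sign.

The corresponding values of $c_3$ are
$$
\frac{12+4b(3+2a)}{g_1}\mp\frac{4g_2+3\lambda}{g_0g_2}
\quad\text{and}\quad
\frac{4b(3+2a)}{g_1}\mp\frac{\lambda}{g_0g_2}.
$$
The second is nonnegative because $g_1/(g_0g_2)\le1/(1+2\sigma)$ by \eqref{eq-g}, and $(3+2a)(1+2\sigma)\ge3+4a+2b$.
The first is positive for the lower sign.
For the upper sign, observe that
$$
\bigl(12+4b(3+2a)\bigr)(1+2\sigma)-(4g_2+3\lambda)=16ab(\sigma-1).
$$
Together with the equality in \eqref{eq-g}, this yields
$$
\bigl(12+4b(3+2a)\bigr)g_0g_2-(4g_2+3\lambda)g_1=4ab\,(4g_2\sigma^2+3\lambda)\ge0.
$$
Hence $c_1,c_3>0$.
By \eqref{eq-sym}, replacing each $T_i$ by $-T_i$ replaces $c_k$ by $-c_{3-k}$.
Therefore $c_0,c_2<0$.
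\end{proof}

\begin{thmB}
Let $a,b\ge0$.
\begin{enumerate}[\rm(1)]
\item For every $N$, the sequence $(D_{N,0},\dots,D_{N,N})$ is totally positive of order two on $(0,1)$. If $S(c)\le1$, then $f_c$ has at most $S(c)$ zeros in $(0,1)$, counted with multiplicity.
\item The strong law of signs holds in every degree $N\le3$.
\end{enumerate}
\end{thmB}

\begin{proof}
(1) The $D_{N,k}$ are positive on $(0,1)$, so the first assertion follows from Proposition \ref{prop-TP2}.
If $S(c)=0$, then $f_c$ has no zero there.
If $S(c)=1$, we may assume that $c_k\le0$ for $k<h$ and $c_k\ge0$ for $k\ge h$, with $c_k<0$ for some $k<h$.
By Proposition \ref{prop-TP2}, $f_c/D_{N,h}$ has a positive derivative on $(0,1)$.
So $f_c$ has at most one zero there, and that zero is simple.

(2) By Lemma \ref{lem-basis}, $f_c$ is a nonzero polynomial of degree at most $N$.
This settles the case $S(c)=N$.
In view of (1), only the case $N=3$, $S(c)=2$ remains.
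If $f_c$ had three zeros in $(0,1)$, then Lemma \ref{lem-three} would give $S(c)=3$, a contradiction.
\end{proof}

\section{Small reinforcements and Bernoulli numbers}
\hspace*{\parindent}
In this section $a$ and $b$ tend to zero with a fixed ratio.
Let $\eps>0$ and $\kappa=1+\eps$, and put
$$
a=\kappa\delta,\qquad b=\eps\delta,\qquad t=\delta s.
$$
Then $\omega_{n,k}=\delta(s+k+\eps n)$, while $\beta_{n,k}\to1$ as $\delta\to0$.
Consequently $\delta^{-k}F_{n,k}(\delta s)$ converges coefficientwise to the polynomial $Q_{n,k}(s)$ determined by $Q_{0,0}=1$ and
\begin{equation}\label{eq-Q}
Q_{n+1,k}=(s+k-1+\eps n)\,Q_{n,k-1}+Q_{n,k}.
\end{equation}
This polynomial has degree $k$, with $Q_{n,0}=1$ and $Q_{n,n}$ monic.

The $Q_{n,k}$ are generalized Stirling numbers in the sense of Hsu and Shiue \cite{HS98}, and they have a closed form.
Let $\nabla f(s)=f(s)-f(s-1)$ and $P_n(s)=\prod_{l=0}^{n-1}(s+\kappa l)$.
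Then
\begin{equation}\label{eq-closed}
Q_{n,k}=\frac{\nabla^{n-k}P_n}{(n-k)!}.
\end{equation}
Indeed, the product rule
$$
\nabla^iP_{n+1}=(s+\kappa n-i)\nabla^iP_n+i\nabla^{i-1}P_n
$$
shows that the right side of \eqref{eq-closed} satisfies \eqref{eq-Q}.

Fix $N\ge1$. Define a linear functional $\Lambda$ on $\mathbb R[s]$ by
\begin{equation}\label{eq-Lambda}
\sum_{j\ge0}\Lambda(s^j)\frac{z^j}{j!}
=e^{\eps z}\left(\frac{1-e^{-\kappa z}}{\kappa(1-e^{-z})}\right)^{N+1}
=e^{-\eps(N-1)z/2}\left(\frac{\sinh(\kappa z/2)}{\kappa\sinh(z/2)}\right)^{N+1}.
\end{equation}

\begin{lem}\label{lem-dual}
We have $\Lambda(Q_{N,0})=1$ and $\Lambda(Q_{N,k})=0$ for $1\le k\le N$.
\end{lem}

\begin{proof}
The first assertion says that $\Lambda(1)=1$, which is clear.
For the second we use N\"orlund's formula \cite{Nor24}
\begin{equation}\label{eq-res}
P_N(s)=N!\,\Res_{z=0}\ e^{(s-\kappa)z}\left(\frac{\kappa}{1-e^{-\kappa z}}\right)^{N+1}dz.
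\end{equation}
It holds for every $\kappa>0$, since the substitution $x=1-e^{-\kappa z}$ turns the residue into $\kappa^N[x^N](1-x)^{-s/\kappa}$.
Replace $s$ by $s-i$ in \eqref{eq-res} and apply $\Lambda$.
By \eqref{eq-Lambda}, and then by \eqref{eq-res} with $\kappa=1$,
$$
\Lambda\bigl(P_N(s-i)\bigr)=N!\,\Res_{z=0}\ \frac{e^{(-i-1)z}}{(1-e^{-z})^{N+1}}\,dz=(-i)_N.
$$
This vanishes for $0\le i<N$.
By \eqref{eq-closed}, each $Q_{N,k}$ with $k\ge1$ is a linear combination of these shifts of $P_N$.
\end{proof}

\begin{prop}\label{prop-limit}
If $(-1)^N\Lambda(s^N)<0$, then both laws of signs fail in degree $N$ for every sufficiently small $\delta>0$.
\end{prop}

\begin{proof}
Fix $\eta>0$ so small that $R(s)=\prod_{i=1}^N(s-i\eta)$ satisfies $(-1)^N\Lambda(R)<0$.
In the basis $Q_{N,0},\dots,Q_{N,N}$, the first coefficient of $R$ is $\Lambda(R)$ by Lemma \ref{lem-dual}, and the last coefficient is $1$.
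Write $R(t/\delta)=\sum_kc_kD_{N,k}(t)$.
Since $\delta^{-k}F_{N,k}(\delta s)\to Q_{N,k}(s)$, we have $(-1)^Nc_0<0<c_N$ for small $\delta$.
Hence $S(c)$ and $N$ have opposite parities, and $S(c)\le N-1$.
But for $\delta<1/(N\eta)$, the polynomial $R(t/\delta)$ changes sign $N$ times in $(0,1)$.
\end{proof}

\begin{thmC}
Let $0<\rho<(\sqrt{103}-7)/54$ and $b=\rho a$.
Then both laws of signs fail in degree four for every sufficiently small $a>0$.
\end{thmC}

\begin{proof}
Take $N=4$ and $\eps=\rho/(1-\rho)$, so that $b/a=\eps/\kappa=\rho$.
Since
$$
\log\frac{\sinh(z/2)}{z/2}=\frac{z^2}{24}-\frac{z^4}{2880}+O(z^6),
$$
the logarithm of \eqref{eq-Lambda} is $u_1z+u_2z^2/2!+u_4z^4/4!+O(z^6)$, where
$$
u_1=-\frac{3\eps}2,\qquad u_2=\frac{5(\kappa^2-1)}{12},\qquad u_4=-\frac{\kappa^4-1}{24}.
$$
Therefore
$$
\Lambda(s^4)=u_1^4+6u_1^2u_2+3u_2^2+u_4=\frac{\eps(1+\eps)(67\eps^2+12\eps-1)}6.
$$
Now $(1-\rho)^2(67\eps^2+12\eps-1)=54\rho^2+14\rho-1$, which is negative in the stated range.
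Proposition \ref{prop-limit} completes the proof.
\end{proof}

The Bernoulli numbers $B_j$ explain why the first failure occurs in degree four.
As $\eps\to0$, the logarithm of \eqref{eq-Lambda} is
$$
-\frac{\eps(N-1)z}2+(N+1)\,\eps\Bigl(\frac z2\coth\frac z2-1\Bigr)+O(\eps^2).
$$
Hence, for $N\ge2$,
$$
\Lambda(s^N)=(N+1)B_N\,\eps+O(\eps^2).
$$
The laws of signs would force $(-1)^NB_N\ge0$.
This is true of $B_2=1/6$ and $B_3=0$, but false of $B_4=-1/30$.

\section{Curves and approximation operators}
\hspace*{\parindent}
We begin with a counterexample that can be checked from \eqref{eq-rec} by integer arithmetic.

\begin{exa}\label{exa}
Let $N=4$, $a=1/2$ and $b=1/100$.
The coefficients of $f_k=10^6F_{4,k}$ are
$$
\begin{array}{c|rrrrr}
 & 1 & t & t^2 & t^3 & t^4\\ \hline
f_0 & 7500000 & -19250000 & 17750000 & -7000000 & 1000000\\
f_1 & 180651 & 11724500 & -25900000 & 18000000 & -4000000\\
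f_2 & 31204 & 4700000 & 1300000 & -12000000 & 6000000\\
f_3 & 5151 & 2075500 & 4100000 & -2000000 & -4000000\\
f_4 & 0 & 750000 & 2750000 & 3000000 & 1000000
\end{array}
$$
We have $f_0+\cdots+f_4=7717006$ and
\begin{multline*}
-840481f_1+9123994f_2-24920481f_3+24925208f_4\\
=182713020\cdot10^6\,t^4+4505978014.
\end{multline*}
Subtract $\ell\,(f_0+\cdots+f_4)$ from both sides, where $\ell=4505978014/7717006$.
Since $0<\ell<584$, the coefficients of $t^4$ in the basis $D_{4,0},\dots,D_{4,4}$ have the signs
$$
(-,-,+,-,+).
$$
By continuity, so do those of $(t-\eta)(t-2\eta)(t-3\eta)(t-4\eta)$ for small $\eta>0$.
This polynomial changes sign four times in $(0,1)$, while its coefficients change sign three times.
\end{exa}

The urn defines the curve $\sum_kD_{N,k}(t)\mathbf p_k$ with control points $\mathbf p_0,\dots,\mathbf p_N$.
It also defines the operator
$$
(U_Ng)(t)=\sum_{k=0}^Ng(k/N)\,D_{N,k}(t),\qquad g\in C[0,1],
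$$
which generalizes the Bernstein and Stancu operators.

\begin{cor}
For each $N\ge4$, there is a nonempty open set of pairs $(a,b)$ with $a,b>0$ for which the following hold.
\begin{enumerate}[\rm(1)]
\item Some function $g\in C[0,1]$ has three sign changes, while $U_Ng$ has at least four.
\item Some plane urn curve of degree $N$ crosses a line at least four times, while its control polygon crosses that line only three times.
\end{enumerate}
There are no such pairs when $N\le3$.
\end{cor}

\begin{proof}
Take $a=1$, and take $b$ and $c$ as in the proof of Theorem \ref{thm-main}, with $\eta$ so small that $c_1,\dots,c_4$ have the signs $-,+,-,+$ of $\gamma_0,\dots,\gamma_3$.
Then $f_c$ has alternating signs at five points of $(0,1)$.
This remains true under small changes of $a$, $b$ and $c$.
So we may make $c_0$ slightly negative and $c_5,\dots,c_N$ slightly positive, and let $(a,b)$ vary in an open set.
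Let $g$ be the piecewise linear function with $g(k/N)=c_k$, let $\mathbf p_k=(k/N,c_k)$, and take the horizontal axis as the line.
Then (1) and (2) hold.
The last assertion follows from Theorem \ref{thm-pos}(2).
\end{proof}

Our results concern the variable $t$ in a fixed degree.
They do not bear on total positivity in the two indices $n,k$, which for $a=0$ is the question about generalized Eulerian triangles studied in \cite{CDD21,Mao26}.
Nor have we determined all the parameters for which the laws of signs hold.
Theorems \ref{thm-main} and \ref{thm-pos} leave the order three undecided, and all our counterexamples have $b<a$.

\begin{prob}
Is $(D_{N,0},\dots,D_{N,N})$ totally positive of order three for all $N$ and all $a,b\ge0$?
Is it totally positive whenever $b\ge a$?
\end{prob}

\end{document}
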